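\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\av#1{\langle #1\rangle}

\begin{document}
\title{Exact Hysteresis Gaps and a First-Order Regime in Depinning with Stress Overshoots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exact results for the hysteresis loop of the stress-overshoot model of depinning, on the infinite lattice in every dimension $d$. Maimon and Schwarz argued from renormalization group irrelevance that a small overshoot $M$ opens a gap of width $M$ and leaves the transition continuous. For weak overshoots and strong pinning, we prove that a stopped surface first moves again when the force has been raised by exactly $M$. We also prove that the transition is discontinuous once $M\ge\sqrt{d^2+4dP}-d$, where $P$ is the largest pinning force. The velocity then drops from one to zero at the force $P-(2d+1)M$, and the order $\sqrt P$ is optimal for this drop. For $M\ge P+4d$ we solve the whole loop. Its width is $(2d+1)M-P-2d+2$, and part of it survives seeds of any size. The main tool is an energy balance which does not need the no-passing rule.
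\end{abstract}
\maketitle

A driven elastic surface often needs a larger force to start than to keep going. A block on a table behaves in this way, and so does a geological fault. Purely dissipative models of depinning cannot, because of Middleton's no-passing rule \cite{nopass}. One way around the rule is to let a moving segment exert a short-lived extra stress, an overshoot, on its surroundings \cite{fish}. We would then like to know how wide the hysteresis loop is in an infinite system, and whether the velocity still vanishes continuously.

The answers are known in mean field theory. Schwarz and Fisher found a continuous transition for weak overshoots and a discontinuous one for strong overshoots \cite{over1}, and Rezzouk and Rosso recently extended the solution to driving through a spring \cite{rr}. In finite dimensions the evidence comes from simulations and scaling arguments \cite{over2,dgw}. For the model of \cite{over2} it indicates that the loop closes in very large samples.

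Maimon and Schwarz \cite{ms} showed that the loop stays open if a site also feels its own overshoot $M$. They solved a nonadditive model, in which simultaneous overshoots count only once, by mapping it onto the dissipative one. For the additive model they obtained a gap of exactly $M$ and a continuous transition by treating the remaining terms as irrelevant. Their simulations indicate that this picture ends at a tricritical value $M_c$. The rigorous theory of lattice depinning \cite{cdl,bt,ds} concerns dissipative dynamics. We know of no proof of the value of the gap, or of the order of the transition, for additive overshoots in finite dimension.

Here we treat the additive model directly, together with a general class of overshoot rules. We bound the stopping force for every rule and find it exactly when the overshoot exceeds a threshold of order $\sqrt P$. This proves that the discontinuous regime exists, and that at strong pinning it is reached by overshoots much smaller than the pinning force. We then compute the gap for both weak and strong overshoots.

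For each site $x$ of $\mathbb Z^d$ and each time $t\ge0$ we have:\\
$h_t(x)$ -- an integer height, with $h_0=0$.\\
$v_t(x)$ -- a velocity in $\{0,1\}$, with $v_0=1$.\\
$n_t(x)$ -- the number of sites with $v_t=1$ among $x$ and its $2d$ neighbors.\\

The pinning forces $f(x,k)$, one for each site and height, are independent and uniform on $[0,P]$, with $P>2d$. The overshoot is a nondecreasing function $\varphi(n)$ with $\varphi(0)=0$, from which we extract three numbers:\\
$M=\varphi(1)$ -- the overshoot from a single hop.\\
$M^+=\varphi(2d+1)$ -- the largest overshoot.\\
$m=\varphi(2d+1)-\varphi(2d)$ -- the last increment.\\

Write $\Delta h(x)=\sum_{y\sim x}[h(y)-h(x)]$. Under an applied force $F$, all sites are updated in parallel:\\
1. The force on $x$ is $F+\Delta h_t(x)+\varphi(n_t(x))$.\\
2. If this exceeds $f(x,h_t(x))$, the site hops and $v_{t+1}(x)=1$. Otherwise it is {\em held} at time $t$ and $v_{t+1}(x)=0$.\\
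3. The new height is $h_{t+1}=h_t+v_{t+1}$.\\

The main model of \cite{ms} is the {\em additive model}, $\varphi(n)=Mn$, for which $m=M$ and $M^+=(2d+1)M$. Its {\em subtracted model} has the overshoot reduced by $M$ whenever $n\ge1$.

We say that $F$ {\em arrests} the surface if every site hops finitely often. By ergodicity, this and all other translation-invariant events have probability zero or one. The stopping force $F_\downarrow$ is the supremum of the arresting forces. To close the loop, take the final heights $h_\infty$ at an arresting force $F$, with all velocities zero, and apply a force $F'>F$. Let $F_{\rm on}$ be the infimum of the $F'$ at which some site hops, and $F_{\rm run}$ the infimum of those at which every site hops forever. The {\em onset gap} and the {\em running gap} are $F_{\rm on}-F$ and $F_{\rm run}-F$ as $F$ approaches $F_\downarrow$.

Our results involve the force scale
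\be
R=\sqrt{d^2+4dP}-d ,
\ee
which satisfies $R\le P$ and $R<2\sqrt{dP}$. With $u_+=\max(u,0)$, they are as follows.\\

{\bf A.} For every rule, all forces below $P-M^+-(R-m)_+$ arrest the surface, and
\be
F_\downarrow\le\min\{P-M^+,\;P-M-0.4\sqrt P\}.
\label{upper}
\ee
If $m\ge R$, then $F_\downarrow=P-M^+$, and the velocity is one for $F\ge F_\downarrow$ and zero for $F<F_\downarrow$.\\

{\bf B.} There is a $P_0(d)$ such that, if $P\ge P_0(d)$ and $M^+-M<1$, then $F_{\rm on}=F+M$ for every arresting $F\ge F_\downarrow-1$. This includes the additive model with $M<1/(2d)$. For rules which also have $M\ge P+2d+1$, we have $F_{\rm run}=F+M$ as well.\\

{\bf C.} In the additive model with $M\ge P+4d$, both gaps equal
\be
(2d+1)M-P-2d+2 .
\label{biggap}
\ee
The stopped state at $F$ just below $F_\downarrow$ is also stable against seeds for all $F'\le-2dM-4d$: if any set of sites other than the whole lattice is made to hop once, every site comes back to rest.\\

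We first record what can be learned from no-passing and from the observation behind one-way hysteresis \cite{ms}. That observation is
\be
x\text{ held at time }t\ \Rightarrow\ F+M+\Delta h_t(x)\le f(x,h_t(x)).
\label{held}
\ee
It is immediate if $n_t(x)\ge1$. If $n_t(x)=0$, the site was held at time $t-1$ and neither side has changed, so it follows by induction. In particular $F_{\rm on}\ge F+M$.

Call a finite integer configuration $H\ge0$ a barrier for the force $\Phi$ if $\Phi+\Delta H(x)\le f(x,H(x))$ everywhere. The dissipative critical force $F_c$ is the supremum of the $\Phi$ which have a barrier. The surface cannot cross a barrier for $F+M^+$, because $\Delta h\le\Delta H$ at any point of contact. Hence $F_\downarrow\ge F_c-M^+$.

If one site hops finitely often then so do all, since a neighbor going to infinity would pull it loose. So a restart at $F'$ either runs forever or ends in a barrier for $F'$, and $F_{\rm run}\le F_c$. Altogether,
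\be
M\le F_{\rm on}-F\le F_{\rm run}-F\le M^++(F_\downarrow-F).
\label{sandwich}
\ee

We will measure the force from the top of the pinning distribution, by
\[
\delta=P-F-M^+,\qquad \Gamma=P-F-M .
\]
The elastic stress $\Delta h(x)$ changes by at most $2d$ per step. It falls only when $x$ hops, which requires $\Delta h>-F-M^+$. It rises only when $x$ is held, which requires $\Delta h\le\Gamma$ by (\ref{held}). Therefore
\be
-(P-\delta)_+-2d\le\Delta h_t\le(\Gamma+2d)_+ .
\label{bounds}
\ee
Brackets will denote disorder averages at the origin. By translation invariance, $\av{\Delta h_t}=0$.

We now prove that the surface arrests when $\delta>(R-m)_+$. The idea is that a held site has lost its own overshoot, and cannot restart until its neighbors make up the loss by pulling on it. Pulling happens only across bonds between moving and resting sites. These same bonds deprive the moving sites of overshoot, and so cause new stops. We show that the new losses outgrow the pulling.

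Let $B_t$ be the number per site of bonds on whose ends $v_t$ differs. Let $k_t=2d+1-n_t$, which for a moving site is its number of resting neighbors. Counting these bonds from either end gives
\be
B_t=\av{v_tk_t}=\av{(1-v_t)n_t}.
\label{bonds}
\ee
Let $U_t=\frac12\sum_{i=1}^d\av{[h_t(e_i)-h_t(0)]^2}$ be the elastic energy per site. Substituting $h_{t-1}=h_t-v_t$ and summing by parts gives $U_t-U_{t-1}=-\av{v_t\Delta h_t}-B_t/2$. In terms of $b_t=\delta-\Delta h_t$, this energy balance reads
\be
\av{v_tb_t}=\delta\av{v_t}+U_t-U_{t-1}+B_t/2 .
\label{energy}
\ee

Let $p_t(x)=P-f(x,h_t(x))$. A site with $n_t=2d+1$ is held exactly when $p_t\le b_t$. Any other site is held whenever $p_t\le b_t+m$. Define the {\em debt} of a site by
\be
D_t=(1-v_{t+1})\,(b_t+m-p_t)_+ .
\ee
It is a lower bound on the pull which a held site needs before it can restart.

Suppose first that $v_t(x)=0$. Then $p_t=p_{t-1}$ and $b_t=b_{t-1}-n_t$. The site is held whenever $b_t+m-p_t$ is positive, so
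\be
D_t=(b_t+m-p_t)_+\ge D_{t-1}-n_t .
\label{rest}
\ee

Suppose next that $v_t(x)=1$, with $t\ge1$. Then $D_{t-1}=0$, and $p_t$ is uniform on $[0,P]$ independently of the motion up to time $t$. Put $\alpha=R/P$ and $\rho=(R-m)_+$, so that $m+\rho\ge R$. We claim that the average of $D_t$ over $p_t$ obeys
\be
\overline{D_t}\ge\alpha(b_t-\rho)+k_t(1-\alpha/2).
\label{move}
\ee
There are three cases, in which we drop the index $t$.\\

1. If $k\ge1$, or if $k=0$ and $b\ge R$, then $D$ is at least $b+m-p$ for $p\le R$, and at least zero otherwise. Hence
\[
\overline D\ge\alpha(b+m-R/2)\ge\alpha(b-\rho)+\alpha R/2 .
\]
The definition of $R$ is $R^2+2dR=4dP$, which says that $\alpha R/2=2d(1-\alpha/2)$. Since $k\le2d$, this gives (\ref{move}).\\
2. If $k=0$ and $0<b<R$, then
\[
\overline D=\frac{b\,(m+b/2)}{P}\ge\frac{b\,(R-\rho)}{P}\ge\alpha(b-\rho).
\]
3. If $k=0$ and $b\le0$, the right side of (\ref{move}) is at most zero.\\

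Now average (\ref{rest}) and (\ref{move}), and use (\ref{bonds}) and (\ref{energy}). All the terms in $B_t$ cancel:
\begin{align}
\av{D_t}-\av{D_{t-1}}&\ge\alpha\av{v_t(b_t-\rho)}+(1-\alpha/2)B_t-B_t\nonumber\\
&=\alpha\left[(\delta-\rho)\av{v_t}+U_t-U_{t-1}\right].
\label{lyap}
\end{align}
By (\ref{bounds}), the debt never exceeds $\max(P,\delta)+2d+m$. Summing over $t\ge1$, with $U_0=0$ and $U_t,D_0\ge0$, we find for $\delta>\rho$ that
\be
\av{h_\infty}\le\frac PR\,\frac{\max(P,\delta)+2d+m}{\delta-\rho}<\infty .
\ee
So the surface arrests. If instead $\delta\le0$, the flat surface feels a force of at least $P$, and every site hops at every step. For $m\ge R$ we have $\rho=0$, and the two cases cover all forces.

This conclusion does not depend on how the force was lowered. If other forces act for the first $t_0$ steps, the debt is still bounded and $U_{t_0}$ is finite, so we may sum (\ref{lyap}) over $t>t_0$.

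To finish the proof of A, and to prepare for B, we count configurations. First-moment counts of this kind were used for dissipative models in \cite{cdl,ds}. Call $s=\Gamma-\Delta h$ the {\em slack} of a site, and call the site stable if $p\le s$. By (\ref{held}), unstable sites hop. The slack lies in $\Gamma+\mathbb Z$, has mean $\Gamma$, and by (\ref{bounds}) is at least $s_0=\min(\Gamma,-2d)$. For $\lambda=2/\sqrt P$ and $\beta,K\ge0$, give each site the weight
\[
\psi=-\lambda s+\beta\,{\bf 1}\{\text{stable},\ s<3\}-K\,{\bf 1}\{\text{unstable}\}.
\]

Let $Z$ be the average of $e^\psi$ over a uniform $p$, summed over the allowed values $s\ge s_0$. A site with slack $s$ is stable with probability at most $s_+/P$. A unimodal sum is at most the corresponding integral plus the maximum, so
\[
\sum_{s>0}\frac sP\,e^{-\lambda s}\le\frac1P\left(\frac1{\lambda^2}+\frac1{e\lambda}\right)<0.39 .
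\]
At most three values of $s$ lie between $0$ and $3$. Therefore
\be
Z\le0.39+9(e^\beta-1)/P+Ce^{-K},
\label{Z}
\ee
where $C=\sum_{s\ge s_0}e^{-\lambda s}$ is finite.

Take a cube $\Lambda$ with outer boundary $\partial\Lambda$. By the maximum principle, a configuration in $\Lambda$ is determined by its slacks and its heights on $\partial\Lambda$. For $h_t$, these heights lie in $\{0,\dots,t\}$. Along any fixed configuration the pinning forces are independent. Bounding the term belonging to $h_t$ by the sum over all candidates, we get
\[
\Big\langle\exp\sum_{x\in\Lambda}\psi(x)\Big\rangle\le(t+1)^{|\partial\Lambda|}Z^{|\Lambda|}.
\]
Apply Jensen's inequality and let $\Lambda$ grow at fixed $t$. The result is $\av\psi\le\ln Z$. If $\theta_t$ is the probability that a site is stable with $s<3$ at time $t$, this implies
\be
\beta\theta_t-K\av{v_{t+1}}\le2\Gamma/\sqrt P+\ln Z .
\label{count}
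\ee

Choose $\beta=0$, and $K$ so large that $Z\le0.4$. For $\Gamma\le0.4\sqrt P$ we obtain $K\av{v_{t+1}}\ge0.1$ at all times. Such a force cannot arrest the surface. This gives (\ref{upper}) and completes the proof of A.

For the additive model, A shows that the velocity drops directly from one to zero when $M\ge R$. When $M<\sqrt P/(5d)$, the bound (\ref{upper}) puts $F_\downarrow$ strictly below $P-(2d+1)M$, so motion persists below the force at which uniform sliding fails. The threshold for the direct drop is thus of order $\sqrt P$ in each dimension, and a tricritical point must have $M_c\le R$.

We turn to B. We must exhibit sites in the stopped state which are only slightly more than $M$ away from hopping. We produce them by changing finitely many pinning forces, in a way that leaves the motion of all other sites untouched.

Let $M^+-M<1$, and let $F\ge F_\downarrow-1$ be arresting. By A, $\Gamma\le R+2$. In the final state all sites are stable, so $s\ge0$. Let $\theta$ be the probability that the final slack is less than $3$. In (\ref{Z}) and (\ref{count}) take $e^\beta=P$, and send first $t$ and then $K$ to infinity. This gives
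\[
\theta\le\frac{2\Gamma/\sqrt P+\ln10}{\ln P}\le\frac{4\sqrt d+6}{\ln P}.
\]

From here on $s$ denotes the final slack. Call a site $y$ {\em good} if $s(y)<P-2d$ and all its neighbors have $s\ge3$. Since $\av s=\Gamma$, Markov's inequality shows that $y$ is good with probability at least
\[
1-2d\theta-\Gamma/(P-2d).
\]
We choose $P_0(d)$ so that this is positive, and $R+2<P$, for all $P\ge P_0(d)$.

Let $y$ be good, with final height $k$. Let $L$ be the last time at which $n_t(y)\ge1$. At time $L$ the site $y$ sits at height $k$ with its final elastic stress, and it feels a force of at least $P-s(y)>0$. At any earlier time spent at that height, its elastic stress was smaller by at least one, because a neighbor had yet to make its hop at $L$. The force was then at most
\[
P-s(y)-1+M^+-M<P-s(y).
\]
Fix $\epsilon>0$, put $X=P-s(y)-2d$, which lies in $(0,P)$, and make three changes:\\

1. Move $f(y,k)$ below $P-s(y)$, keeping it above zero and above the earlier forces at that height.\\
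2. Move $f(y,k+1)$ into the interval from $X$ to $\min(X+\epsilon,P)$.\\
3. For each neighbor $z$ of $y$, raise $f(z,h_\infty(z))$ to a value above $P-1$.\\

The motion up to time $L$ is unchanged. In the next step $y$ makes one extra hop, while its neighbors stay put. It then has $n=1$, feels the force $X$, and is held. From then on the force on a neighbor $z$ is at most
\[
F+M^++\Delta h_\infty(z)+1<P-s(z)+2\le P-1,
\]
so $z$ is held, as it was before. Sites farther from $y$ feel the same forces as before, and $y$ feels no further hops. By induction on time, the new motion differs from the old by that one hop only. In the new final state the static force on $y$ is $X-M$, so $y$ hops under any $F'>F+M+\epsilon$.

Each change can be made in a set of positive length, and there are only countably many choices for the heights involved. By Fubini's theorem, the environments so produced have positive probability. This is the finite-energy argument familiar from percolation. By ergodicity such a site exists almost surely, and letting $\epsilon\to0$ gives $F_{\rm on}=F+M$.

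Suppose in addition that $M\ge P+2d+1$, and apply $F'>F+M$, so that some site hops. Since $\Gamma<P$, the bound (\ref{bounds}) gives $\Delta h_\infty\ge-F-M^+-2d$. An unmoved site whose neighbor has just hopped therefore feels more than $2M-M^+-2d>P$, and it hops too. So every site hops at least once.

If the surface stopped at some $H$, every site would have been held just after the last hop in its neighborhood. That would give $\Delta H\le P-F'-M<\Gamma-M<0$ everywhere, which is impossible at a minimum of $H$. This proves B.

For C, take the additive model with $M\ge P+4d$. By A, $F_\downarrow=P-(2d+1)M$. Let $F=F_\downarrow-\delta$ with $0<\delta\le P-2$. Call a pair $(y,j)$ a {\em source} if $f(y,j)\ge P-\delta$, and define
\[
\tau(x)=\min_{\text{sources }(y,j)}\left(j+|x-y|\right),
\]
with the $\ell^1$ distance. The function $\tau$ changes by at most one between neighbors. If $(x,\tau(x))$ is not a source, then $\tau$ is smaller at some neighbor of $x$.

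We claim that $h_t=\min(t,\tau)$. Assume this up to time $t$, so that $v_t(x)=1$ exactly when $\tau(x)\ge t$. A site with $n_t\le2d$ has $\tau(x)\le t$. It feels at most $P-\delta-M+2d<0$, so it is held. A site with $n_t=2d+1$ has a flat neighborhood and feels $P-\delta$. It is held exactly when $(x,t)$ is a source, which for such a site means $\tau(x)=t$. This proves the claim, and $h_\infty=\tau$.

Now raise the force to $F'$. A site which rests on a source has $\Delta\tau\le2d$ and $f\ge2$. Any other site has $\Delta\tau\le2d-2$. So nothing moves for $F'\le2-2d$.

Let $F'>2-2d$. With positive probability, $(0,0)$ is the only source with $j\le1$ and $|y|\le3$, and also $f(e_1,1)<F'+2d-2$. Then $\tau(x)=|x|$ for $|x|\le2$, so $\Delta\tau(e_1)=2d-2$ and $e_1$ hops. Hence the set $W$ of sites which hop in the first step is almost surely nonempty.

Let $r(x)$ be the distance from $x$ to $W$. We claim that, $t$ steps after the restart, the height is $\tau+(t-r)_+$. Assume this up to a time $t\ge1$. Sites with $r>t$ have felt no change and are held. The others hop, because each feels a force greater than $P$:\\
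1. If $r=t$, then $n\ge1$ and $\Delta h\ge-2d$, so the force exceeds $2-4d+M$.\\
2. If $0<r<t$, then $n\ge2$ and $\Delta h\ge-4d$, so the force exceeds $2-6d+2M$.\\
3. If $r=0$, then $F'+\Delta\tau>0$ and $\Delta h\ge\Delta\tau-2d$, so the force exceeds $M-2d$.\\
Thus $F_{\rm on}=F_{\rm run}=2-2d$, the velocity jumps back to one, and (\ref{biggap}) follows.

Finally, seed the state $\tau$ by advancing a set of sites one unit and giving them $v=1$, and apply $F'\le-2dM-4d$. We claim that a site can hop only if it and all its neighbors hopped in the previous step. As long as this has been true, the displacements of neighboring sites differ by at most one, so $\Delta h\le4d$. A site with $n\le2d$ then feels a force of at most zero and is held, which continues the induction. A site at distance $r$ from an unseeded site is therefore at rest forever after $r$ steps. This proves C.

In the additive model, then, the loop has these characteristics:\\
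1. For $M<1/(2d)$ and strong pinning, the onset gap is exactly $M$.\\
2. For $M\ge R$, the transition is discontinuous, with stopping force $P-(2d+1)M$ and gap at least $M$.\\
3. For $M\ge P+4d$, the loop is a rectangle of width (\ref{biggap}). On a force interval of length $M-P-4d$, uniform sliding coexists with a pinned state that seeding does not restart.\\

The last two properties survive subtraction, apart from a loss of $M$ units of onset gap. Indeed, (\ref{held}) shows that the subtracted model at force $F+M$ makes the same hops from the moving start as the additive model at $F$. It stops in the same state, and that state is first disturbed at the same force $F_{\rm on}$. The seed argument also applies with $F'$ shifted by $M$. So for $M\ge P+4d$ the subtracted model keeps an onset gap of $2dM-P-2d+2$. This proves the persistence of hysteresis at large $M$ that was seen numerically in \cite{ms}.

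Several things remain open. We have not proved that the transition is continuous at small $M$. For the additive model at small $M$, our exact value is that of the onset gap; the running gap is only confined by (\ref{sandwich}) to lie between $M$ and $(2d+1)M$. The constant $P_0(d)$ is very large. The exact formulas are for integer heights, as in the definition of the model in \cite{ms}, whereas the simulations there add random offsets. The debt argument also relies on a site losing its own overshoot when it stops, so it does not decide the order of the transition in the model of \cite{over2}.

\end{document}
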